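\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{ddef}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}

\newcommand{\QD}{\mathcal{QD}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mC}{\mathbb{C}}
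\newcommand{\mR}{\mathbb{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\sx}{{\times}}
\newcommand{\so}{{\circ}}
\newcommand{\sg}{{>}}
\newcommand{\sk}{{<}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\core}{core}

\title[The queer Deligne category]{The queer Deligne category:\\ tensor ideals, mixed tensors and the abelian envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Deligne category of the complex queer supergroups $Q(n)$. We compute the action of its translation functors on a Fock space and deduce the decomposition numbers of the walled Brauer--Clifford superalgebras. The resulting combinatorics classifies the tensor ideals. We then classify the indecomposable direct summands in the mixed tensor powers of the natural representation of $Q(n)$, give their characters, decide which are projective and identify the simple tops of those. Finally, we prove that the category has an abelian envelope.
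\end{abstract}

\maketitle

\section*{Introduction}

The classical supergroups come in four series: general linear, orthosymplectic, periplectic and queer. In each series, tensor products of the natural representation and its dual are governed by a diagram category in the sense of Deligne~\cite{De}. The first three cases are well understood. The indecomposable summands of these tensor products were classified in~\cite{CW, BS}, in~\cite{CH} and in~\cite{CE} respectively. The thick tensor ideals were found in~\cite{Cm, CH, CE}, all tensor ideals in~\cite{Co1}, and abelian envelopes in~\cite{EHS, Co2, ES}.

This paper treats the fourth series. Here Sergeev~\cite{Se2} decomposed the powers $V^{\otimes r}$, which are semisimple. The mixed powers $V^{\otimes r}\otimes (V^\ast)^{\otimes s}$ are not. Jung and Kang~\cite{JK} proved that their endomorphisms come from the walled Brauer--Clifford superalgebra, Brundan, Comes and Kujawa~\cite{BCK} constructed the corresponding diagram category, and Grantcharov and Serganova~\cite{GS} studied mixed tensors for $\fq(\infty)$. As far as we know, the classification of the summands for $Q(n)$, and with it the structure of the {\em queer Deligne category} $\QD$, has remained open.

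The indecomposable objects $R(\lambda)$ of $\QD$ are labelled by pairs $\lambda=(\lambda^+,\lambda^-)$ of strict partitions. To such a pair we attach an arc diagram on a half line and the number
\begin{equation}\label{eqLevel}
k(\lambda)\;=\;\min_{m\ge 0}\,\bigl(m+\#\{i\mid\lambda^+_i>m\}+\#\{i\mid\lambda^-_i>m\}\bigr).
\end{equation}
We show that {\em the decomposition numbers of the walled Brauer--Clifford superalgebras are $0$ or $1$} and read them off from the arcs. We prove that {\em the tensor ideals of $\QD$ form a single chain}, given by the conditions $k(\lambda)\ge k$. We obtain that {\em the indecomposable summands of the mixed tensor powers for $Q(n)$ correspond bijectively to the $\lambda$ with $k(\lambda)\le n$}, and that {\em the projective ones are those with $k(\lambda)=n$}. We give the character of every summand and the simple top of every projective one. Finally, {\em $\QD$ has an abelian envelope}, and every tensor functor from $\QD$ to a tensor category factors either through this envelope or through some $\Rep Q(n)$.

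The strategy is the one of Coulembier and Ehrig~\cite{CE} for the periplectic series. One splits the tensor product with the generator by the eigenvalues of a Jucys--Murphy element. The decomposition matrix conjugates the resulting functors into explicit operators on a Fock space. These operators determine the thick ideals, and the thick ideals locate the kernel and the projective objects. In~\cite{CE} the decomposition matrix is known beforehand, whereas we have to compute it. For arcs away from the boundary we use an induction of the kind in~\cite{CD}. Arcs ending on the boundary need a different argument, in which information about ideals is fed back into the induction.

Some further ideas are borrowed. The appearance of $\mathfrak{b}_\infty$ in the representation theory of $\fq(n)$ is due to Brundan~\cite{Br}, and diagrams similar to ours are used for $\fq(n)$-modules in~\cite{SZ}. We do not use the character formulae of those papers. The passage from thick ideals to ideals of morphisms follows~\cite{Co1}. For the envelope we verify the criterion of~\cite{Co2}; a different general construction of envelopes of diagram categories is given in~\cite{FG}.

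The paper is organised in six sections. Section~\ref{SecPrel} collects known results, and Section~\ref{SecDel} labels the indecomposable objects of $\QD$. In Section~\ref{SecTens} we construct the translation functors. In Section~\ref{SecFock} we compute the classes of the indecomposable objects in the Fock space. The results on ideals and mixed tensors are in Section~\ref{SecMain}, and the abelian envelope is obtained in Section~\ref{SecEnv}.

\section{Preliminaries}\label{SecPrel}

We work over $\mC$. Algebras, modules, ideals and categories are $\mZ/2$-graded, and idempotents are even. Outside Section~\ref{SecEnv} we allow odd isomorphisms, so isomorphism classes and multiplicities are taken up to parity change. By $\dim$ we mean total dimension.

\subsection{Strict bipartitions}

\subsubsection{}\label{Bip}
A strict partition $\alpha$ is identified with its set of parts. It has size $|\alpha|$ and length $\ell(\alpha)$. We put $\partial^k=(k,k-1,\ldots,1)$. Let $\Lambda$ be the set of pairs $\lambda=(\lambda^+,\lambda^-)$ of strict partitions, with $|\lambda|=|\lambda^+|+|\lambda^-|$ and $\ell(\lambda)=\ell(\lambda^+)+\ell(\lambda^-)$. We set $m_\lambda=1$ if $\ell(\lambda)$ is even and $m_\lambda=\sqrt2$ otherwise.

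We identify $\lambda$ with its {\em diagram}. This assigns to each {\em site} $j\in\mZ_{>0}$ the symbol $\sg$ if $j$ lies only in $\lambda^+$, the symbol $\sk$ if it lies only in $\lambda^-$, a {\em cross} $\sx$ if it lies in both, and $\so$ if it lies in neither. We call $\sg$ and $\sk$ the {\em core symbols}.

Take the free abelian group on $\delta_1,\delta_2,\ldots$ and put $\delta_0=0$, $\delta_{-j}=-\delta_j$ and $\sa_i=\delta_{i+1}-\delta_i$ for $i\ge0$. For $\lambda\in\Lambda$ and $\omega\in\mZ^n$ we set
$$\core(\lambda)=\sum_{j\in\lambda^+}\delta_j-\sum_{j\in\lambda^-}\delta_j\qquad\mbox{and}\qquad \core(\omega)=\sum_{j=1}^n\delta_{\omega_j}.$$
Diagrams with the same core have the same $m_\lambda$, and their sizes differ by even numbers. The unique smallest one among them is the one without crosses.

\subsubsection{The Fock space}
Let $\Gamma$ be the real algebra spanned by the Schur $P$-functions, see~\cite[III.8]{Ma}. We give it the inner product for which the $\hP_\alpha=2^{\ell(\alpha)/2}P_\alpha$ are orthonormal, and write $f^\perp$ for the adjoint of multiplication by $f$. The Pieri rule reads
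\begin{equation}\label{eqPieri}
2P_1\,\hP_\alpha\;=\;2\sum_{\alpha'}\hP_{\alpha'}+\sqrt2\,\hP_{\alpha\cup\{1\}}.
\end{equation}
Here $\alpha'$ runs over the strict partitions obtained by raising one part of $\alpha$ by one, and the last term is omitted if $1\in\alpha$. The {\em Fock space} is $\mF=\Gamma\otimes\Gamma$, with orthonormal basis $v_\lambda=\hP_{\lambda^+}\otimes\hP_{\lambda^-}$.

\subsection{The oriented Brauer--Clifford category}

\subsubsection{}
The symmetric monoidal supercategory $\cB$ of~\cite{BCK} is generated by an object $V$, its dual $V^\ast$, and an odd endomorphism $c$ of $V$ with $c^2=1$. Closed loops, with or without $c$, are zero. The morphisms between two words in $V$ and $V^\ast$ have a basis of oriented Brauer diagrams in which each strand carries $c$ at most once. A strand with both ends in the source is a {\em cap}. Every word is isomorphic to some $V^{r,s}=V^{\otimes r}\otimes(V^\ast)^{\otimes s}$.

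The {\em walled Brauer--Clifford superalgebra} is $B_{r,s}=\End(V^{r,s})$. The diagrams with a cap span an ideal $J$, which has as complement the subalgebra $\sS_{r,s}=B_{r,0}\otimes B_{0,s}$.

\subsubsection{Sergeev duality}\label{Serg}
The following results are due to Sergeev~\cite{Se2}, see also~\cite[Chapter~3]{ChW}. The superalgebra $B_{r,0}$ is semisimple, and its primitive idempotents are labelled up to equivalence by the strict partitions $\alpha$ of $r$. Let $V_n=\mC^{n|n}$ be the natural $Q(n)$-module. The image on $V_n^{\otimes r}$ of the idempotent labelled $\alpha$ is zero if $\ell(\alpha)>n$. Otherwise it is the simple module of highest weight $\alpha$, with character $2^{\lceil \ell(\alpha)/2\rceil}P_\alpha(z_1,\ldots,z_n)$.

We label the idempotents of $B_{0,s}$ by duality. The tensor product of the idempotents labelled $\lambda^+$ and $\lambda^-$ is primitive, unless both lengths are odd, in which case it is a sum of two equivalent primitive idempotents. This gives a primitive idempotent $\bar\epsilon_\lambda\in\sS_{r,s}$ for each $\lambda$ with $|\lambda^+|=r$ and $|\lambda^-|=s$. Define the additive map $\ch$ from right $\sS_{r,s}$-modules to $\mF$ by $\ch(\bar\epsilon_\lambda\sS_{r,s})=m_\lambda v_\lambda$, and likewise for left modules. It turns induction into multiplication, and $\dim\Hom$ into the inner product. In particular,
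\begin{equation}\label{eqDim}
\dim M\bar\epsilon_\nu=\langle\ch M,m_\nu v_\nu\rangle.
\end{equation}

\subsection{The queer supergroup}

\subsubsection{}\label{Qfacts}
Let $\Rep Q(n)$ be the category of finite dimensional representations of $Q(n)$; for $n=0$ these are super vector spaces. We recall some facts from~\cite{Br, ChW}. The simple modules $L(\omega)$ are labelled by their highest weights, which form the set
$$X_n^+=\{\omega\in\mZ^n\mid\omega_1\ge\cdots\ge\omega_n\mbox{ and no non-zero entry is repeated}\}.$$
Each has a projective cover $P(\omega)$. Projective and injective modules coincide and form a tensor ideal.

For $\omega\in\mZ^n$, let $M(\omega)$ be the Verma module of $\fq(n)$. By~\cite{Se1}, its central character determines the odd power sums of $\omega$, and hence $\core(\omega)$. We say that a module {\em has core $\gamma$} if the highest weights of all its composition factors do. Thus $M(\omega)$ has core $\core(\omega)$.

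\subsubsection{}\label{Full}
For each $n$ there is a symmetric monoidal superfunctor $\Phi_n:\cB\to\Rep Q(n)$ with $\Phi_n(V)=V_n$. It is full, and it is injective on any given morphism space once $n$ is large enough. See~\cite{BCK, JK}.

\section{The queer Deligne category}\label{SecDel}

\subsection{Construction}
We obtain $\QD$ from $\cB$ by adjoining parity shifts, finite direct sums and images of idempotents. It is a rigid symmetric monoidal Krull--Schmidt supercategory. The functors $\Phi_n$ extend to $\QD$, and the statements in~\ref{Full} remain true.

For $\lambda\in\Lambda$ with $|\lambda^+|=r$ and $|\lambda^-|=s$, choose a primitive idempotent in $B_{r,s}$ which is congruent to $\bar\epsilon_\lambda$ modulo $J$. We denote its image in $\QD$ by $R(\lambda)$. Thus $R(\varnothing)=\unit$.

\subsection{Indecomposable objects and the split Grothendieck group}

\subsubsection{}
For $X\in\QD$, let $H^{a,b}(X)$ be the quotient of $\Hom(V^{a,b},X)$ by the span of the morphisms which factor through $V^{a-1,b-1}$. If $ab=0$, we divide by nothing. This is an additive functor with values in right $\sS_{a,b}$-modules. For a word $X$, it has a basis of diagrams without caps. We define the {\em class} of $X$ as
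$$[X]\;=\;\sum_{a,b}\ch H^{a,b}(X)\;\in\;\mF.$$
Now $H^{a,b}(V^{r,s})$ vanishes unless $(a,b)=(r-j,s-j)$ with $j\ge0$, and $H^{r,s}(R(\lambda))=\bar\epsilon_\lambda\sS_{r,s}$. Therefore
\begin{equation}\label{eqTri}
r_\lambda:=m_\lambda^{-1}[R(\lambda)]\;\in\; v_\lambda+\sum_{|\nu|<|\lambda|}\mR_{\ge0}\,v_\nu.
\end{equation}

\begin{thm}\label{ThmInd}
The objects $R(\lambda)$, $\lambda\in\Lambda$, represent the isomorphism classes of indecomposable objects in $\QD$ without repetition. The summands of $V^{r,s}$ are the $R(\lambda)$ with $(|\lambda^+|,|\lambda^-|)=(r-j,s-j)$ for some $j\ge0$, except that $\unit$ only occurs for $r=s=0$.
\end{thm}
\begin{proof}
Let $X$ be the image of a primitive idempotent $\epsilon\in B_{r,s}$. If $\epsilon\in J$, then $1_X$ is a sum of even endomorphisms which factor through $V^{r-1,s-1}$ or its parity shift. One of them is invertible, so $X$ is a summand of $V^{r-1,s-1}$. If $\epsilon\notin J$, its image in $\sS_{r,s}$ is primitive and hence equivalent to some $\bar\epsilon_\lambda$. The equivalence lifts to homogeneous morphisms between $X$ and $R(\lambda)$. Their composites are not nilpotent, so $X\cong R(\lambda)$. By~\eqref{eqTri}, the $R(\lambda)$ are pairwise non-isomorphic.

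By rigidity, $V$ is a summand of $V\otimes V^\ast\otimes V$, and similarly for $V^\ast$. So $V^{r-1,s-1}$ is a summand of $V^{r,s}$ unless it equals $\unit$. Finally, $\Phi_0$ kills every non-empty word, but not $\unit$.
\end{proof}

Consequently, $X\mapsto[X]$ identifies the real split Grothendieck group of $\QD$ with $\mF$, and the $r_\lambda$ form a basis. We write $\cC$ for the cone of non-negative combinations of the $r_\lambda$.

\begin{lemma}\label{LemHW}
For $n\ge|\lambda|$, the module $\Phi_nR(\lambda)$ has a composition factor $L(\omega)$ with $\core(\omega)=\core(\lambda)$.
\end{lemma}
\begin{proof}
Put $r=|\lambda^+|$ and $s=|\lambda^-|$. Let $\omega\in X_n^+$ have as non-zero entries the parts of $\lambda^+$ and the negatives of the parts of $\lambda^-$. A weight $\eta\ge\omega$ satisfies $\sum_j|\eta_j|\ge r+s$, so it does not occur in $V_n^{r-1,s-1}$. Hence $J$ kills the $\eta$-weight space of $V_n^{r,s}$. Thus $\eta$ has the same multiplicity in $\Phi_nR(\lambda)$ and in $\bar\epsilon_\lambda V_n^{r,s}$. By~\ref{Serg}, the latter module has highest weight $\omega$. So $\omega$ is a maximal weight of $\Phi_nR(\lambda)$.
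\end{proof}

\section{Tensor product with the generator}\label{SecTens}

\subsection{The action on the Fock space}

\subsubsection{}
We define operators $e_i$ on $\mF$, for $i\ge0$, by their effect on diagrams. For $i\ge1$, the operator $e_i$ only involves the sites $i$ and $i+1$, where it acts by
\begin{gather*}
\sg\so\mapsto\so\sg,\qquad \sg\sx\mapsto\sx\sg,\qquad \so\sk\mapsto\sk\so,\qquad \sx\sk\mapsto\sk\sx,\\
\sg\sk\mapsto\so\sx+\sx\so,\qquad \so\sx\mapsto\sk\sg,\qquad \sx\so\mapsto\sk\sg.
\end{gather*}
The operator $e_0$ only involves site $1$, where it acts by
$$\sk\mapsto\sx+\so,\qquad\sx\mapsto\sg,\qquad\so\mapsto\sg.$$
All other patterns go to zero. In words, $e_i$ raises a part of $\lambda^+$ from $i$ to $i+1$, or lowers a part of $\lambda^-$ from $i+1$ to $i$. It adds $\sa_i$ to the core. The adjoint $f_i=e_i^\ast$ is given by the same rules with $\sg$ and $\sk$ interchanged.

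\begin{prop}\label{PropBranch}
For all $X\in\QD$, we have
$$[X\otimes V]=\Bigl(\sqrt2\,e_0+2\sum_{i\ge1}e_i\Bigr)[X]\qquad\mbox{and}\qquad[X\otimes V^\ast]=\Bigl(\sqrt2\,f_0+2\sum_{i\ge1}f_i\Bigr)[X].$$
\end{prop}
\begin{proof}
Consider the sequence of $\sS_{a,b}$-modules
$$0\to\Ind H^{a-1,b}(X)\to H^{a,b}(X\otimes V)\to\Res H^{a,b+1}(X)\to0,$$
with first term zero if $a=0$. The first map is induced by $-\otimes 1_V$. The second is induced by the adjunction $\Hom(V^{a,b},X\otimes V)\cong\Hom(V^{a,b+1},X)$. Both are natural in $X$.

Let $X$ be a word. The first map identifies its source with the span of those diagrams in which the last point of the target is joined to the source. The second map turns these into diagrams with a cap, and sends the other diagrams bijectively to a basis, up to sign. So the sequence is exact for words, and by naturality for all $X$.

It follows that $-\otimes V$ acts on $\mF$ as $2P_1\otimes1+1\otimes(2P_1)^\perp$, and we apply~\eqref{eqPieri}. The case of $V^\ast$ is symmetric.
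\end{proof}

\subsection{The natural transformations $\xi^\pm$}

\subsubsection{}
Let $x_{ij}$ and $x'_{ij}$ be the standard even and odd basis elements of $\fq(n)$. The odd invariant tensor
$$\Omega=\sum_{i,j}\bigl(x_{ij}\otimes x'_{ji}-x'_{ij}\otimes x_{ji}\bigr)$$
acts naturally on every tensor product $M\otimes N$ of $\fq(n)$-modules. We write $V^+=V$ and $V^-=V^\ast$. The next lemma is well known, compare~\cite{BD}.

\begin{lemma}\label{LemVerma}
The module $M(\omega)\otimes V_n^\pm$ has an $\Omega$-stable filtration with sections $N_1,\ldots,N_n$. Each $N_j$ is filtered by Verma modules of highest weight $\omega\pm\varepsilon_j$, and $\Omega^2$ acts on it by $\pm\omega_j(\omega_j\pm1)$.
\end{lemma}
\begin{proof}
Let $U$ be the highest weight space of $M(\omega)$. The tensor product is induced from the module $U\otimes V_n^\pm$ over the Borel subalgebra. Filtering $V_n^\pm$ by weights gives the sections $N_j$.

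Take $u\in U$ and $w\in V_n^\pm$ of weight $\pm\varepsilon_j$. The terms of $\Omega$ with a raising operator in the first factor kill $u\otimes w$. Modulo the previous step of the filtration, the terms with a lowering operator in the first factor act as
$$-1\otimes\sum_{a>b}\bigl(x_{ab}x'_{ba}-x'_{ab}x_{ba}\bigr),$$
and each summand acts as zero on $V_n$ and on $V_n^\ast$. What remains is $\omega_j(1\otimes x'_{jj})\mp(x'_{jj}\otimes1)$. These two operators anticommute and $(x'_{jj})^2=x_{jj}$, so the square is $\pm\omega_j^2+\omega_j$.
\end{proof}

\subsubsection{}
On $V_n\otimes V_n$, the tensor $\Omega$ acts as the flip composed with a linear combination of $c\otimes1$ and $1\otimes c$, and the coefficients do not depend on $n$. Its action on the other products $V_n^\pm\otimes V_n^\pm$ is obtained by bending strands. Moreover, $\Omega$ is additive over the tensor factors of its first argument. Hence, for every word $X$, there is an odd endomorphism $\xi^\pm_X$ of $X\otimes V^\pm$ with $\Phi_n(\xi_X^\pm)=\Omega$ for all $n$. This is the Jucys--Murphy element of~\cite{BCK}, up to normalisation. By~\ref{Full}, it is natural in $X$, so it extends to $\QD$.

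\subsection{The functors $\EE_i$ and $\FF_i$}

\begin{ddef}
For $i\ge0$, let $\EE_iX$ be the generalised $i(i+1)$-eigenspace of $(\xi_X^+)^2$. Let $\FF_iX$ be the generalised $-i(i+1)$-eigenspace of $(\xi_X^-)^2$.
\end{ddef}

By~\ref{Full} and Lemma~\ref{LemVerma}, we have $X\otimes V=\bigoplus_i\EE_iX$ and $X\otimes V^\ast=\bigoplus_i\FF_iX$.

\begin{prop}\label{PropTrans}
Take $\lambda,\nu\in\Lambda$.
\begin{enumerate}[(i)]
\item For every $n$, the module $\Phi_nR(\lambda)$ has core $\core(\lambda)$.
\item If $\Hom(R(\nu),R(\lambda))\neq0$, or if $v_\nu$ occurs in $r_\lambda$, then $\core(\nu)=\core(\lambda)$.
\item The functors $\EE_i$ and $\FF_i$ act on $\mF$ as positive multiples of $e_i$ and $f_i$. In particular, $e_i$ and $f_i$ preserve the cone $\cC$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $\Phi_nX$ has core $\gamma$. In Lemma~\ref{LemVerma}, the eigenvalue $i(i+1)$ on $M(\omega)\otimes V_n$ belongs to the $j$ with $\omega_j\in\{i,-i-1\}$. For these, $\core(\omega+\varepsilon_j)=\core(\omega)+\sa_i$. So $\Phi_n\EE_iX$ has core $\gamma+\sa_i$. Likewise, $\Phi_n\FF_iX$ has core $\gamma-\sa_i$.

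Each $R(\lambda)$ is a summand of a composite of these functors applied to $\unit$. Hence there is one $\gamma$ such that $\Phi_nR(\lambda)$ has core $\gamma$ for all $n$. Lemma~\ref{LemHW} gives $\gamma=\core(\lambda)$, which proves~(i).

If $v_\nu$ occurs in $r_\lambda$, then $H^{a,b}(R(\lambda))\bar\epsilon_\nu\neq0$ for $(a,b)=(|\nu^+|,|\nu^-|)$. This implies $\Hom(R(\nu),R(\lambda))\neq0$. So~(ii) follows from~(i) and~\ref{Full}.

Finally, $\EE_iR(\lambda)$ is the sum of the summands of $R(\lambda)\otimes V$ with core $\core(\lambda)+\sa_i$, and similarly for $\FF_i$. Now~(iii) follows from~(ii) and Proposition~\ref{PropBranch}.
\end{proof}

\section{The indecomposable objects in the Fock space}\label{SecFock}

\subsection{Arc diagrams}

\subsubsection{}
We go through the crosses of $\lambda$ from left to right. Each cross is joined by a {\em cup} to the nearest $\so$ on its left which has not been used yet. If there is none, it is joined by a {\em wall arc} to the left boundary. A site with an unused $\so$ is {\em free}. Arcs do not intersect, and a cup encloses only core symbols and other cups. All crosses with a wall arc lie to the left of all free sites.

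The {\em level} $k(\lambda)$ is the number of sites which are not free. It equals $\ell(\lambda)$ minus the number of wall arcs. The number of wall arcs is the maximal excess of $\sx$ over $\so$ in an initial segment, so this definition agrees with~\eqref{eqLevel}.

To {\em flip} a cup means to interchange the symbols at its ends. To flip a wall arc means to replace its $\sx$ by $\so$. Every flip decreases the size. Let $\Fl(\lambda)$ be the set of diagrams obtained by flipping any subset of the arcs of $\lambda$, and put
$$b_\lambda=\sum_{\nu\in\Fl(\lambda)}v_\nu.$$

\begin{ex}\label{ExArc}
The pair $\lambda=((7,5,2,1),(7,6,5,1))$ has level $7$ and the following arcs.
$$\begin{tikzpicture}[scale=0.75,thick]
\draw (0,0.5)--(0,-1.6);
\foreach \x/\s in {1/\times,2/>,3/\circ,4/\circ,5/\times,6/<,7/\times,8/\circ,9/\cdots}{\node at (\x,0) {$\s$};}
\draw (1,-0.3) to[out=-90,in=0] (0,-1);
\draw (4,-0.3) to[out=-90,in=-90] (5,-0.3);
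\draw (3,-0.3) to[out=-90,in=-90] (7,-0.3);
\end{tikzpicture}$$
\end{ex}

\begin{thm}\label{ThmFock}
For every $\lambda\in\Lambda$, we have $[R(\lambda)]=m_\lambda b_\lambda$.
\end{thm}

The claim is that $r_\lambda=b_\lambda$. Its proof occupies the next two subsections.

\subsection{Moves}

\subsubsection{}\label{Moves}
We consider three {\em moves} $\lambda\leadsto\lambda'$:
\begin{enumerate}
\item[(M1)] interchange a core symbol with an adjacent $\so$ or $\sx$;
\item[(M2)] replace $\so\sx$ on two adjacent sites by $\sg\sk$ or $\sk\sg$;
\item[(M3)] replace a $\sx$ on site $1$ by $\sk$ or $\sg$.
\end{enumerate}
Move (M1) carries the arcs along. Moves (M2) and (M3) delete one arc and keep the others. So all three preserve the level. By the definition of the operators, there is $g\in\{e_i,f_i\mid i\ge0\}$ with
\begin{equation}\label{eqMove}
g\,b_{\lambda'}=b_\lambda\qquad\mbox{and}\qquad g^\ast b_\lambda=\begin{cases}b_{\lambda'}&\mbox{for (M1),}\\ 2b_{\lambda'}&\mbox{for (M2) and (M3).}\end{cases}
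\end{equation}

Every diagram can be moved to one without crosses. Indeed, (M1) makes the ends of an innermost cup adjacent, after which (M2) applies. If there are crosses but no cups, (M1) brings the first cross to site $1$, after which (M3) applies.

\begin{lemma}\label{LemNoCross}
Suppose that $\lambda$ has no crosses, and put $k=k(\lambda)$. Then $r_\lambda=v_\lambda=b_\lambda$, and $R(\lambda)$ generates the same thick tensor ideal as $R(\partial^k,\varnothing)$. In particular, $\Phi_nR(\lambda)\neq0$ if and only if $k\le n$.
\end{lemma}
\begin{proof}
The first claim follows from~\ref{Bip}, \eqref{eqTri} and Proposition~\ref{PropTrans}(ii). We can transform $\lambda$ into $(\partial^k,\varnothing)$ by three kinds of steps: applying (M1), interchanging adjacent $\sk$ and $\sg$, and reversing a core symbol on site $1$. Up to a factor $2$, each step and its inverse are realised on the vectors $v_\lambda$ by one of $e_i,f_i,e_i^2,f_i^2$. By Proposition~\ref{PropTrans}(iii), each of the two objects in a step lies in the thick ideal generated by the other. The last claim follows from~\ref{Serg}.
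\end{proof}

\begin{lemma}\label{LemM1}
If $\lambda\leadsto\lambda'$ is of type (M1) and $r_{\lambda'}=b_{\lambda'}$, then $r_\lambda=b_\lambda$.
\end{lemma}
\begin{proof}
The operators $g$ and $g^\ast$ in~\eqref{eqMove} are mutually inverse between the subspaces of $\mF$ spanned by the diagrams with the cores of $\lambda'$ and $\lambda$. Both preserve $\cC$. Hence $b_\lambda=gr_{\lambda'}$ spans an extremal ray of $\cC$, so it is a multiple of some $r_\nu$. Comparing the terms of maximal size gives $b_\lambda=r_\lambda$.
\end{proof}

\begin{lemma}\label{LemM23}
Let $\lambda\leadsto\lambda'$ be of type (M2) or (M3), with $r_{\lambda'}=b_{\lambda'}$. Let $\bar\lambda$ be obtained from $\lambda$ by flipping the arc which the move deletes. Then $b_\lambda=r_\lambda+t\,r_{\bar\lambda}$ for some $t\ge0$.
\end{lemma}
\begin{proof}
We have $b_\lambda=gr_{\lambda'}=\sum_\nu t_\nu r_\nu$ with $t_\nu\ge0$. By~\eqref{eqTri}, $t_\lambda=1$. Take $\nu\neq\lambda$ with $t_\nu>0$. All diagrams in $r_\nu$ lie in $\Fl(\lambda)$, so $|\nu|\le|\lambda|-2$ and $g^\ast r_\nu\neq0$.

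The vectors $g^\ast r_\nu$ lie in $\cC$ and $\sum_\nu t_\nu g^\ast r_\nu=2r_{\lambda'}$. Hence $g^\ast r_\nu$ is a positive multiple of $r_{\lambda'}$. In particular it involves $v_{\lambda'}$, so $r_\nu$ involves $v_\lambda$ or $v_{\bar\lambda}$. Since $|\bar\lambda|=|\lambda|-2$, equation~\eqref{eqTri} forces $\nu=\bar\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmFock}}
We use induction on the number of crosses, and then on the number of pairs consisting of a $\so$ and a $\sx$ to its right. Both numbers are invariant under (M1), so by Lemma~\ref{LemM1} we may apply (M1) freely. Lemma~\ref{LemNoCross} is the base of the induction. In each of the following cases we choose a move of type (M2) or (M3), and have to show that $t=0$ in Lemma~\ref{LemM23}.

{\em Case 1: $\lambda$ has a cup.} We may assume that a cup joins the sites $i$ and $i+1$, and we apply (M2) there. By induction, $r_{\bar\lambda}=b_{\bar\lambda}$. The diagram $\bar\lambda$ has $\sx\so$ on these sites. Flipping its arc which ends at $i$ gives a diagram in $b_{\bar\lambda}$ with $\so\so$ on these sites. That diagram does not occur in $b_\lambda$, so $t=0$.

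{\em Case 2: $\lambda$ has no cups and $w\ge2$ crosses.} We may assume that the crosses occupy the sites $1,\ldots,w$ and that site $w+1$ carries $\so$. We apply (M3). Let $\mu$ be obtained from $\lambda$ by putting $\sk\sg$ on the sites $w$ and $w+1$. Then $e_wb_\lambda=b_\mu$, and $b_\mu=r_\mu$ by induction. Thus
$$r_\mu=e_wr_\lambda+t\,e_wr_{\bar\lambda},$$
with both terms in $\cC$. We have $e_wr_{\bar\lambda}\neq0$, because $\bar\lambda$ has $\sx\so$ on the sites $w$ and $w+1$. If $t>0$, then $e_wr_{\bar\lambda}$ is therefore a positive multiple of $r_\mu$, and involves $v_\mu$. But the two diagrams whose image under $e_w$ involves $v_\mu$ have sizes $|\lambda|$ and $|\lambda|+2$, and neither occurs in $r_{\bar\lambda}$. So $t=0$.

{\em Case 3: $\lambda$ has no cups and one cross.} We may assume that the cross is on site $1$, and we apply (M3). The diagrams $\bar\lambda$ and $\lambda'$ have no crosses. If $n=k(\bar\lambda)$, then $k(\lambda')=n+1$. By Lemma~\ref{LemNoCross}, the functor $\Phi_n$ kills $R(\lambda')$ but not $R(\bar\lambda)$. So $R(\bar\lambda)$ is not a summand of $R(\lambda')\otimes V^\pm$, and $t=0$.\qed

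\subsection{Decomposition numbers}
For $\nu\in\Lambda$ with $(|\nu^+|,|\nu^-|)=(a,b)=(r-j,s-j)$, the {\em cell module} of $B_{r,s}$ is $W_{r,s}(\nu)=H^{a,b}(V^{r,s})\bar\epsilon_\nu$. The simple $B_{r,s}$-modules $L_{r,s}(\lambda)$ correspond to the summands $R(\lambda)$ of $V^{r,s}$, which are listed in Theorem~\ref{ThmInd}.

\begin{cor}\label{CorDec}
\begin{enumerate}[(i)]
\item The multiplicity $[W_{r,s}(\nu):L_{r,s}(\lambda)]$ is $1$ if $\nu\in\Fl(\lambda)$ and $0$ otherwise.
\item We have $\dim\Hom(R(\lambda),R(\mu))=m_\lambda m_\mu\,|\Fl(\lambda)\cap\Fl(\mu)|$.
\item The objects $R(\lambda)$ and $R(\mu)$ lie in the same block of $\QD$ if and only if $\core(\lambda)=\core(\mu)$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\epsilon\in B_{r,s}$ be an idempotent with image $R(\lambda)$. Then $\dim\epsilon L_{r,s}(\lambda)=m_\lambda^2$. By~\eqref{eqDim},
$$\dim\epsilon W_{r,s}(\nu)=\dim H^{a,b}(R(\lambda))\bar\epsilon_\nu=m_\lambda m_\nu\langle b_\lambda,v_\nu\rangle.$$
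Since $m_\nu=m_\lambda$ for $\nu\in\Fl(\lambda)$, this proves~(i).

For~(ii), we compare the bilinear form $\dim\Hom$ on $\mF$ with the inner product. For both forms $e_i$ is adjoint to $f_i$, by rigidity and Proposition~\ref{PropTrans}. They agree when the first argument is $v_\varnothing$, since $H^{0,0}=\Hom(\unit,-)$. By~\ref{Moves} and the proof of Lemma~\ref{LemNoCross}, $v_\varnothing$ generates $\mF$ under the $e_i$ and $f_i$. So the forms coincide.

By~(ii), a diagram with a cross is linked to a smaller one with the same core. Together with Proposition~\ref{PropTrans}(ii), this gives~(iii).
\end{proof}

\section{Main theorems}\label{SecMain}

\subsection{Tensor ideals}
A {\em thick tensor ideal} is a class of objects closed under isomorphisms, direct sums, direct summands and tensor products with arbitrary objects. A {\em tensor ideal} is an ideal of morphisms closed under tensor products with arbitrary morphisms. Let $\cI_k$ be the class of direct sums of objects $R(\lambda)$ with $k(\lambda)\ge k$. Let $\cJ_k$ be the ideal of morphisms which factor through an object of $\cI_k$.

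\begin{thm}\label{ThmIdeals}
\begin{enumerate}[(i)]
\item The non-zero thick tensor ideals of $\QD$ are
$$\QD=\cI_0\supsetneq\cI_1\supsetneq\cI_2\supsetneq\cdots,$$
and $\cI_k$ is generated by any $R(\lambda)$ of level $k$.
\item The non-zero tensor ideals of $\QD$ are the $\cJ_k$, for $k\ge0$.
\item The functor $\Phi_n$ kills precisely the objects in $\cI_{n+1}$ and the morphisms in $\cJ_{n+1}$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $X_k=R(\partial^k,\varnothing)$. By Theorem~\ref{ThmFock} and~\eqref{eqMove}, two objects related by a move generate the same thick ideal. By Lemma~\ref{LemNoCross}, $R(\lambda)$ therefore generates the same ideal as $X_{k(\lambda)}$. In particular, $\Phi_nR(\lambda)=0$ if and only if $k(\lambda)>n$, so each $\cI_k$ is a thick ideal. Adding boxes to $\partial^k$ one at a time shows that $X_{k+1}$ is a summand of $X_k\otimes V^{\otimes(k+1)}$. This proves~(i).

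By rigidity, a tensor ideal $\cJ$ is determined by the spaces $\cJ(\unit,R(\lambda))$. By Corollary~\ref{CorDec}(ii), $\Hom(\unit,R(\lambda))$ vanishes unless $\lambda$ has neither cups nor core symbols. This means that $\lambda=(\partial^w,\partial^w)$ for some $w\ge0$. In that case the space is spanned by one morphism $\phi_w$, and $k(\lambda)=w$. So $\cJ$ is determined by the set of $w$ with $\phi_w\in\cJ$.

Let $\cJ\neq0$, and let $w$ be minimal in this set. The object $X_w\otimes X_w^\ast$ lies in $\cI_w$ and is a summand of $V^{r,r}$ with $r=|\partial^w|$. Hence $R(\partial^w,\partial^w)$ is its only indecomposable summand which receives a non-zero morphism from $\unit$. It follows that the coevaluation of $X_w$ lies in $\cJ$, and hence so does $1_{X_w}$. By~(i), we get $\cJ_w\subseteq\cJ$. Since $\cJ_w$ contains $\phi_{w'}$ for all $w'\ge w$, the two ideals are equal. This proves~(ii), and~(iii) follows.
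\end{proof}

\begin{rem}
After bending strands, the kernel of $\Phi_n$ on morphisms between words can also be read off from Sergeev duality. The new content of~(iii) is its effect on the objects $R(\lambda)$.
\end{rem}

\subsection{Mixed tensor powers of the natural representation}

\begin{thm}\label{ThmMixed}
The assignment $\lambda\mapsto\Phi_nR(\lambda)$ is a bijection from $\{\lambda\in\Lambda\mid k(\lambda)\le n\}$ to the set of isomorphism classes of indecomposable summands of mixed tensor powers of $V_n$. The module $\Phi_nR(\lambda)$ occurs in $V_n^{r,s}$ if and only if $R(\lambda)$ occurs in $V^{r,s}$. It is projective if and only if $k(\lambda)=n$, and all indecomposable projective modules arise in this way.
\end{thm}
\begin{proof}
Since $\Phi_n$ is full, those $\Phi_nR(\lambda)$ which are non-zero are indecomposable and pairwise non-isomorphic. So the first two statements follow from Theorem~\ref{ThmIdeals}(iii).

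As $V_n$ is faithful, every module is a subquotient of a direct sum of mixed tensor powers. A subquotient which is both projective and injective is a direct summand. So all projective modules are in the image of $\Phi_n$. The objects with projective image form a thick tensor ideal, which is therefore $\cI_j$ for some $j\le n$.

Suppose that $k(\lambda)\le n$ and that $\Phi_nR(\lambda)$ is projective. Since $\Phi_nX_n\neq0$, evaluation gives an epimorphism $\Phi_n(X_n^\ast\otimes X_n\otimes R(\lambda))\to\Phi_nR(\lambda)$, and this splits. The indecomposable summands of the source are images of objects of level $n$. Hence $k(\lambda)=n$, and $j=n$.
\end{proof}

We write $\hP_{\alpha/\zeta}=\hP_\zeta^\perp\hP_\alpha$. The following is the queer counterpart of the character formula in~\cite{CW}.

\begin{thm}\label{ThmChar}
For all $n$ and $\lambda$, the character of $\Phi_nR(\lambda)$ is
$$m_\lambda\sum_{\nu\in\Fl(\lambda)}\sum_\zeta(-1)^{|\zeta|}\,\hP_{\nu^+/\zeta}(z_1,\ldots,z_n)\,\hP_{\nu^-/\zeta}(z_1^{-1},\ldots,z_n^{-1}),$$
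where $\zeta$ runs over all strict partitions.
\end{thm}
\begin{proof}
Put $K=\sum_\zeta\hP_\zeta^\perp\otimes\hP_\zeta^\perp$. The Cauchy identity
$$\sum_\zeta\hP_\zeta(y)\hP_\zeta(z)=\prod_{i,j}\frac{1+y_iz_j}{1-y_iz_j}$$
shows that $K^{-1}=\sum_\zeta(-1)^{|\zeta|}\hP_\zeta^\perp\otimes\hP_\zeta^\perp$. By Theorem~\ref{ThmFock}, it suffices to show that the character of $\Phi_nX$ is $K^{-1}[X]$ evaluated at $(z,z^{-1})$, for all $X$.

By the diagram basis, the bimodule $H^{a,b}(V^{a+j,b+j})$ is induced on the left from $\sS_{a,b}\otimes\Hom(\unit,V^{j,j})$, along $\sS_{a,b}\otimes\sS_{j,j}\subset\sS_{a+j,b+j}$. The module $\Hom(\unit,V^{j,j})$ is the regular bimodule of $B_{j,0}$, so its image under $\ch$ is $\sum_{|\zeta|=j}\hP_\zeta\otimes\hP_\zeta$.

Now take $X=R(\alpha,\varnothing)\otimes R(\varnothing,\beta)$, where the two factors have classes $f\otimes1$ and $1\otimes f'$. By~\eqref{eqDim}, we find
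$$\langle[X],v_\nu\rangle=\sum_\zeta\langle f,\hP_{\nu^+}\hP_\zeta\rangle\,\langle f',\hP_{\nu^-}\hP_\zeta\rangle.$$
Thus $[X]=K(f\otimes f')$. By~\ref{Serg}, $\Phi_nX$ has character $f(z)f'(z^{-1})$, as required. The classes of these $X$ span $\mF$, since $K$ is invertible.
\end{proof}

\begin{rem}
The proof shows that $X\mapsto K^{-1}[X]$ sends tensor products to products in $\Gamma\otimes\Gamma$. With Theorem~\ref{ThmFock}, this determines the decomposition of every $R(\lambda)\otimes R(\mu)$ in terms of the structure constants of Schur $P$-functions.
\end{rem}

\subsection{Highest weights of the projective summands}
Fix $n$, and let $\Lambda^n$ be the set of diagrams of level $n$.

\begin{ddef}
For $\lambda\in\Lambda^n$, let $\omega(\lambda)\in X_n^+$ have the following entries:
\begin{itemize}
\item $j$ for each $\sg$ on a site $j$, and $-j$ for each $\sk$ on a site $j$;
\item both $j$ and $-j$ for each cup with left end $j$;
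\item $0$ for each wall arc.
\end{itemize}
\end{ddef}

For the diagram in Example~\ref{ExArc}, we get $\omega(\lambda)=(4,3,2,0,-3,-4,-6)$.

\begin{thm}\label{ThmTop}
For all $\lambda\in\Lambda^n$, we have $\Phi_nR(\lambda)\cong P(\omega(\lambda))$.
\end{thm}

We need two lemmata. We write $\|\omega\|^2=\sum_j\omega_j^2$.

\begin{lemma}\label{LemBij}
The map $\lambda\mapsto\omega(\lambda)$ is a bijection $\Lambda^n\to X_n^+$.
\end{lemma}
\begin{proof}
A weight in $X_n^+$ prescribes the core symbols, the left ends of the cups and the number $w$ of wall arcs. Go through the left ends from right to left. Join each to the nearest site on its right which has no core symbol, is not a left end and has not been used. Put crosses on the right ends and on the first $w$ remaining sites. The arcs of the resulting diagram are these cups and $w$ wall arcs. It is the only diagram with the prescribed data, since cups enclose neither free sites nor ends of wall arcs, and wall arcs end to the left of all free sites.
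\end{proof}

\begin{lemma}\label{LemNorm}
Let $P(\omega)$ be a summand of $P(\omega')\otimes V_n^\mp$, and suppose that $\core(\omega')=\core(\omega)\pm\sa_i$. Then $\|\omega'\|^2\le\|\omega\|^2+2i+1$. If equality holds, $\omega$ is obtained from $\omega'$ by replacing the entry $\pm(i+1)$ by $\pm i$.
\end{lemma}
\begin{proof}
By adjunction, $L(\omega')$ is a composition factor of $L(\omega)\otimes V_n^\pm$. By Lemma~\ref{LemVerma}, it is a composition factor of $M(\eta)$ for some $\eta=\omega\pm\varepsilon_j$. Thus $\omega'\le\eta$ and $\core(\eta)=\core(\omega')$. The second condition gives $\{|\omega_j|,|\eta_j|\}=\{i,i+1\}$, so $\|\eta\|^2\le\|\omega\|^2+2i+1$. As $\omega'$ is dominant,
$$\|\eta\|^2-\|\omega'\|^2=\|\eta-\omega'\|^2+2(\eta-\omega',\omega')\ge\|\eta-\omega'\|^2.$$
The inequality follows. In case of equality, we have $\eta=\omega'$ and $|\eta_j|=i+1$, so $\eta_j=\pm(i+1)$.
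\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTop}]
Theorem~\ref{ThmMixed} gives a bijection $\pi:\Lambda^n\to X_n^+$ with $\Phi_nR(\lambda)\cong P(\pi(\lambda))$. By Proposition~\ref{PropTrans}(i), it preserves cores. If $\lambda$ has no crosses, it has $n$ core symbols, and $\omega(\lambda)$ is the only weight in $X_n^+$ with its core. So $\pi(\lambda)=\omega(\lambda)$ in this case.

For every other $\lambda$, we select a move $\lambda\leadsto\lambda'$. If $\lambda$ has cups, take a shortest one. Apply (M2) if its ends are adjacent, and otherwise move its left end one step to the right by (M1). If $\lambda$ has no cups, take the first cross. Apply (M3) if it is on site $1$, and otherwise move it one step to the left by (M1). Iterating this rule ends in a diagram without crosses, and we use induction on the number of steps.

In all four cases, $\omega(\lambda')$ is obtained from $\omega(\lambda)$ by replacing one entry $\pm i$ by $\pm(i+1)$, for some $i\ge0$ and some sign. Thus $\core(\lambda')=\core(\lambda)\pm\sa_i$ and $\|\omega(\lambda')\|^2=\|\omega(\lambda)\|^2+2i+1$. By~\eqref{eqMove}, $R(\lambda)$ is a summand of $R(\lambda')\otimes V^\mp$. Lemma~\ref{LemNorm} and induction yield
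$$\|\pi(\lambda)\|^2\ge\|\pi(\lambda')\|^2-(2i+1)\ge\|\omega(\lambda')\|^2-(2i+1)=\|\omega(\lambda)\|^2.$$
By Lemma~\ref{LemBij}, $\omega\circ\pi^{-1}$ is a permutation of $X_n^+$, and we have shown that it does not increase norms. It therefore permutes each of the finite sets of weights of bounded norm, so it preserves norms. Hence equality holds throughout. The second part of Lemma~\ref{LemNorm} now shows that $\pi(\lambda')=\omega(\lambda')$ implies $\pi(\lambda)=\omega(\lambda)$.
\end{proof}

\section{The abelian envelope}\label{SecEnv}

\subsection{Statement}
In this section we keep only the even morphisms in $\QD$ and $\Rep Q(n)$. Tensor ideals in this sense correspond to those of Section~\ref{SecMain}, since parity change is the tensor product with an object. A {\em tensor category} is a $\mC$-linear abelian rigid symmetric monoidal category with $\End(\unit)=\mC$ and objects of finite length. A {\em tensor functor} is $\mC$-linear and symmetric monoidal. An {\em abelian envelope} of $\mathcal D$ is a faithful tensor functor to a tensor category $\mathcal D^{\rm ab}$, such that every faithful tensor functor from $\mathcal D$ to a tensor category extends, uniquely up to isomorphism, to an exact tensor functor on $\mathcal D^{\rm ab}$.

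\begin{thm}\label{ThmEnv}
The category $\QD$ has an abelian envelope $\QD^{\rm ab}$. Moreover, let $G:\QD\to\mathcal T$ be a tensor functor to a tensor category.
\begin{enumerate}[(i)]
\item If $G(R(\partial^k,\varnothing))\neq0$ for all $k$, then $G$ extends to an exact tensor functor $\QD^{\rm ab}\to\mathcal T$.
\item Otherwise, let $n$ be maximal with $G(R(\partial^n,\varnothing))\neq0$. Then $G$ is the composite of $\Phi_n$ with an exact tensor functor $\Rep Q(n)\to\mathcal T$.
\end{enumerate}
In both cases the exact functor is unique up to isomorphism.
\end{thm}

\subsubsection{}\label{Criteria}
Let $\mathcal D$ be an idempotent complete, additive, $\mC$-linear, rigid symmetric monoidal category with $\End(\unit)=\mC$ and finite dimensional morphism spaces. A morphism $f$ is {\em split} if $fhf=f$ for some $h$. An object $X$ is {\em strongly faithful} if every functor $\Hom(-,A)$ turns
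\begin{equation}\label{eqSF}
X^\ast\otimes X\otimes X^\ast\otimes X\xrightarrow{\ {\rm ev}\otimes1-1\otimes{\rm ev}\ }X^\ast\otimes X\xrightarrow{\ {\rm ev}\ }\unit\to0
\end{equation}
into an exact sequence. We use the following two results.
\begin{enumerate}[(a)]
\item If for every morphism $f$ there is a strongly faithful $X$ such that $X\otimes f$ is split, then $\mathcal D$ has an abelian envelope~\cite{Co2}.
\item A fully faithful tensor functor from $\mathcal D$ to a tensor category with enough projective objects is an abelian envelope if its essential image contains the projective objects, see~\cite[Section~9]{EHS} or~\cite[Corollary~4.4.4]{Co3}.
\end{enumerate}

\subsection{Splitting objects}
As before, we put $X_k=R(\partial^k,\varnothing)$.

\begin{lemma}\label{LemSplit}
Each $X_k$ is strongly faithful. For every morphism $f:A\to B$ in $\QD$, the morphism $X_k\otimes f$ is split for all large $k$.
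\end{lemma}
\begin{proof}
In a tensor category, \eqref{eqSF} is exact for every non-zero $X$, since it becomes split exact after tensoring with $X$. For large $n$, we have $\Phi_nX_k\neq0$, and $\Phi_n$ is bijective on the three morphism spaces involved in the definition for a given $A$. So $X_k$ is strongly faithful.

Let $C=B\otimes A^\ast$ be a direct sum of summands of words of length at most $d$, and take $k$ with $2k+2>d$. Consider a summand $R(\nu)$ of $X_k\otimes C$ with $\Hom(X_k,R(\nu))\neq0$. By Proposition~\ref{PropTrans}(ii), $\nu$ has $\sg$ on the sites $1,\ldots,k$ and no other core symbols. A cross in $\nu$ would give $|\nu|\ge|\partial^k|+2k+2$, whereas $|\nu|\le|\partial^k|+d$ by Theorem~\ref{ThmInd}. So $\nu=(\partial^k,\varnothing)$.

Every non-zero homogeneous endomorphism of $X_k$ is invertible, and $\Phi_kX_k\neq0$. Hence $\Phi_k$ is injective on
$$\Hom(X_k,X_k\otimes C)\;\cong\;\Hom(X_k\otimes A,X_k\otimes B).$$
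By Theorem~\ref{ThmMixed}, $\Phi_kX_k$ is projective. So the kernel, image and cokernel of $\Phi_k(X_k\otimes f)$ are projective and injective, and this morphism is split. By fullness, there is $h$ such that $\Phi_k$ kills $(X_k\otimes f)h(X_k\otimes f)-X_k\otimes f$. By injectivity, this difference is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEnv}]
The envelope exists by Lemma~\ref{LemSplit} and~\ref{Criteria}(a). The kernel of $G$ is a tensor ideal. By Theorem~\ref{ThmIdeals}, it is zero in case~(i) and equals $\cJ_{n+1}$ in case~(ii). This settles~(i). By Theorems~\ref{ThmIdeals}(iii) and~\ref{ThmMixed}, the functor $\QD/\cJ_{n+1}\to\Rep Q(n)$ is fully faithful and its image contains all projective modules. So~(ii) follows from~\ref{Criteria}(b).
\end{proof}

\end{document}
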